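\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\titleformat{\section}{\normalfont\scshape\filcenter}{\thesection.}{12pt}{}

\newcommand\PP{\mathbb{P}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\sExt{\mathcal{E}\mathit{xt}}
\newcommand\sHom{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
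\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\Large On the stable range for the cohomology\\[3pt] of moduli spaces of sheaves on $\PP^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{\normalfont\textsc{Abstract.}}
{\small Fix coprime integers $r\geq 2$ and $a$. Mandal proved that the $2N$th Betti number of $M_{\PP^2,H}(r,aH,c_2)$ is independent of $c_2$ once $c_2\geq N+\lfloor \frac{r-1}{2r}a^2+\frac12(r^2+1)\rfloor$. We give a short proof by induction on $c_2$, without wall-crossing. It shows that the constant can be lowered to the least $c_2$ for which the moduli space is nonempty.}

\section{Introduction}

Let $H$ be the class of a line in $\PP^2$, and fix coprime integers $r\geq2$ and $a$. Write $M_n=M_{\PP^2,H}(r,aH,n)$ for the moduli space of slope-stable torsion-free sheaves of rank $r$ with $c_1=aH$ and $c_2=n$. It is smooth and projective, and each of its Betti numbers is eventually constant as $n$ grows. The main theorem of Mandal \cite{man} says how large $n$ has to be. We give a simpler proof of that theorem, in the following stronger form.

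\medskip
\noindent\textbf{Theorem} (Theorem \ref{main})\textbf{.} \textit{Let $n_0$ be the least integer with $M_{n_0}\neq\emptyset$. For $c_2\geq N+n_0$, the Betti number $b_{2N}(M_{c_2})$ is the coefficient of $t^{2N}$ in $(1-t^2)\prod_{k\geq1}(1-t^{2k})^{-3}$. In particular, this holds for}
\[ c_2\geq N+\left\lfloor \frac{r-1}{2r}a^2+\frac12(r^2+1)\right\rfloor. \]

In rank one the moduli spaces are Hilbert schemes of points, and the stable range $c_2\geq 2N$ is due to Ellingsrud and Str{\o}mme \cite{es87}. The Betti numbers in ranks two and three were found by Yoshioka \cite{yos} and Manschot \cite{mansch}. Coskun and Woolf \cite{cw} proved stabilization in every rank and identified the limit, and Mandal made their argument effective. His proof, the only one of the effective bound that we know of, passes to the blow-up of $\PP^2$ at a point. It combines Mozgovoy's motivic formula for ruled surfaces, Joyce's wall-crossing formula and the blow-up formula, and then bounds the exponents in the resulting series by minimizing several quadratic functions on lattices.

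We use none of these formulas, and we do not assume that the Betti numbers stabilize. The ring $H^*(M_n)$ is a quotient of a polynomial ring $D$ which does not depend on $n$. We show that each step from $n$ to $n+1$ gains one more even degree without relations. The reason is that modifying a sheaf at a point acts on the variables of $D$ by a translation. A dimension count forces a relation of low degree on $M_{n+1}$ to be invariant under this translation, and only constants are invariant.

Several ingredients are known. The generators of $H^*(M_n)$ are due to Ellingsrud and Str{\o}mme \cite{es93}, and we recall Beauville's short proof \cite{bea}. We normalize them in the manner of Pi and Shen \cite{ps}, who argue in the opposite direction for one-dimensional sheaves and deduce freeness from known Betti numbers. Modifications at a point form the Hecke correspondences studied by Baranovsky \cite{bar} and Negu\c{t} \cite{neg}, and Lemma \ref{second} is a weak form of a result in \cite[Section 2]{neg}. Following tautological classes inductively through these correspondences is the method of Ellingsrud, G\"ottsche and Lehn \cite{egl} in rank one. The numerical identity in Lemma \ref{two} is a version of Jiang's projectivization formula \cite{jia}, which he applies to nested Hilbert schemes. We prove what we need of all these results. The step we believe to be new is Proposition \ref{norel}.

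\paragraph{Organization of the paper.} Section \ref{s2} fixes notation and recalls the generators. Section \ref{s3} computes the cohomology of the Hecke correspondences. Section \ref{s4} rules out relations of low degree. In Section \ref{s5} we construct one stable bundle to start the induction, deduce the theorem, and give examples.

\section{Preliminaries}\label{s2}

We work over $\C$. This covers every algebraically closed field of characteristic zero, because the moduli spaces are defined over $\overline{\Q}$. Cohomology has rational coefficients. We write $P_Y(t)$ for the Poincar\'e series of a space or a graded vector space $Y$, and we put $[k]=1+t^2+\dots+t^{2k-2}$. Projectivizations parameterize one-dimensional quotients, and $\pi$ always denotes the projection along $\PP^2$.

We use the following basic facts from \cite{hl}. Since $r$ and $a$ are coprime, semistable sheaves are stable, $M_n$ is projective, and there is a universal sheaf $\cE_n$ on $M_n\times\PP^2$. For $E,F\in M_n$, stability and Serre duality give $\Ext^2(E,F)=0$, while $\Hom(E,F)$ is $\C$ if $E\cong F$ and zero otherwise. Thus $M_n$ is smooth of pure dimension $1-\chi(E,E)$. By Bogomolov's inequality it is empty for $n\ll0$. If two torsion-free sheaves agree away from a point and one is stable, then so is the other.

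Let $\cF$ be a flat family of torsion-free sheaves on $\PP^2$ of rank $r$ and first Chern class $aH$, over a projective scheme $B$. Torsion-free sheaves on a smooth surface have homological dimension at most one. Hence there is a resolution by vector bundles
\begin{equation}\label{res}
0\longrightarrow W\stackrel{\phi}{\longrightarrow}V\longrightarrow \cF\longrightarrow 0,\qquad \rk W=w\geq1,\quad \rk V=w+r,
\end{equation}
which stays exact under base change in $B$. Write $c_1(\cF)=r\,\xi(\cF)+aH$ with $\xi(\cF)\in H^2(B)$, and set
\[ \kappa(\cF)=\ch(\cF)\,e^{-\xi(\cF)}\td(\PP^2),\qquad p_{ij}(\cF)=i!\,\pi_*\big(\kappa_{i+2}(\cF)H^j\big)\in H^{2(i+j)}(B), \]
where $\kappa_k$ is the component of degree $2k$. These classes commute with base change, and do not change when $\cF$ is tensored with a line bundle from $B$. Consider the polynomial ring
\[ D=\Q\big[\,p_{ij} : i\geq0,\ 0\leq j\leq 2,\ (i,j)\neq(0,0)\,\big],\qquad \deg p_{ij}=2(i+j). \]
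It has two variables of degree $2$ and three of each degree $4,6,\dots$, so
\begin{equation}\label{PD}
P_D(t)=(1-t^2)\prod_{k\geq1}(1-t^{2k})^{-3}=1+2t^2+6t^4+13t^6+\cdots.
\end{equation}

\begin{propn}[\cite{es93}, \cite{bea}]\label{gen}
The ring homomorphism $\alpha_n:D\to H^*(M_n)$ sending $p_{ij}$ to $p_{ij}(\cE_n)$ is surjective.
\end{propn}

\begin{proof}
Assume that $M_n$ is nonempty, of dimension $m$, and let $A$ be the image of $\alpha_n$. We have $\kappa_0=r$ and $\kappa_1=(a+\frac32r)H$, and $p_{00}(\cE_n)$ is a number depending only on $r,a,n$. So $A$ contains all K\"unneth components of $\kappa(\cE_n)$, and hence those of $\ch(\cE_n)e^{-\xi}$, where $\xi=\xi(\cE_n)$.

Let $\cE^{(1)},\cE^{(2)}$ be the two pullbacks of $\cE_n$ to $M_n\times M_n\times\PP^2$. As $\Ext^2$ vanishes, $R\pi_*R\sHom(\cE^{(1)},\cE^{(2)})$ is represented by a map of vector bundles $u:K^0\to K^1$ with $\rk K^1-\rk K^0=m-1$. Its kernel at $(E,F)$ is $\Hom(E,F)$. So $u$ degenerates exactly along the diagonal, which has the expected codimension $m$. By the Thom--Porteous formula \cite[Theorem 14.4]{ful}, the class of the degeneracy scheme is $\delta=c_m(K^1-K^0)$.

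Grothendieck--Riemann--Roch expresses $\delta$ as a universal polynomial in the K\"unneth components of $\ch(\cE_n)$, pulled back from the two factors. Now $r\xi$ is the first Chern class of a line bundle on $M_n$. Tensoring $\cE_n$ with its $k$th power only tensors $u$ with a line bundle, and so preserves $\delta$. The expression for $\delta$ therefore remains valid with $\ch(\cE_n)e^{kr\xi}$ in place of $\ch(\cE_n)$, for all integers $k$. Being polynomial in $k$, it is also valid for $k=-1/r$. Hence $\delta\in A\otimes A$.

It follows that the endomorphism of $H^*(M_n)$ defined by the correspondence $\delta$ has image in $A$. This endomorphism is multiplication by a positive integer on each connected component, so it is surjective.
\end{proof}

\section{Computing the cohomology of the Hecke correspondences}\label{s3}

In this section we study the space $Z_n=\PP(\cE_n)$, which links $M_n$ to $M_{n+1}$. We find generators for its cohomology and a recursion for its Betti numbers (Proposition \ref{hecke}).

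A point of $Z_n$ consists of a sheaf $E\in M_n$, a point $y\in\PP^2$, and a surjection $E\to\C_y$ up to scalars. Let $(\rho,x):Z_n\to M_n\times\PP^2$ be the projection, $\cL$ the tautological line bundle, and $\Gamma:Z_n\to Z_n\times\PP^2$ the graph of $x$. With $\cE=(\rho\times1)^*\cE_n$, the universal surjection gives an exact sequence of $Z_n$-flat sheaves
\begin{equation}\label{univ}
0\longrightarrow\cE'\longrightarrow\cE\longrightarrow\Gamma_*\cL\longrightarrow0.
\end{equation}
The fibers of $\cE'$ are stable with $c_2=n+1$. So there are a morphism $\psi:Z_n\to M_{n+1}$ and a line bundle $\cN$ on $Z_n$ with $(\psi\times1)^*\cE_{n+1}\cong\cE'\otimes\cN$.

Let $R=\Q[z,h]/(h^3)$, with $z$ and $h$ of degree $2$, and regard $D$ as a subring of $D\otimes R$. Define a ring homomorphism
\[ \beta_n:D\otimes R\to H^*(Z_n),\qquad p_{ij}\mapsto p_{ij}(\cE),\quad z\mapsto c_1(\cL)-\xi(\cE),\quad h\mapsto x^*H. \]
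Let $T$ be the graded $R$-algebra automorphism of $D\otimes R$ given by the translation
\[ T(p_{ij})=p_{ij}-z^ih^j. \]

\begin{lem}\label{translate}
For $f\in D$ we have $\rho^*\alpha_n(f)=\beta_n(f)$ and $\psi^*\alpha_{n+1}(f)=\beta_n(Tf)$.
\end{lem}

\begin{proof}
The first identity holds by definition. Let $[\Gamma]$ be the pullback under $x\times 1$ of the class of the diagonal of $\PP^2$. Grothendieck--Riemann--Roch for the diagonal, pulled back in the same way, gives $\ch(\Gamma_*\cL)\td(\PP^2)=e^{c_1(\cL)}[\Gamma]$. So \eqref{univ} yields $\xi(\cE')=\xi(\cE)$ and $\kappa(\cE')=\kappa(\cE)-e^{\beta_n(z)}[\Gamma]$. Therefore $\psi^*\alpha_{n+1}(p_{ij})=p_{ij}(\cE')=\beta_n(p_{ij}-z^ih^j)$.
\end{proof}

Next we view $Z_n$ from the side of $M_{n+1}$. Choose a resolution \eqref{res} of $\cE_{n+1}$, so that $Z_{n+1}=\PP(\coker\phi)$ and $\sExt^1(\cE_{n+1},\cO)=\coker\phi^\vee$.

\begin{lem}\label{second}
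The map $(\psi,x):Z_n\to M_{n+1}\times\PP^2$ lifts to a homeomorphism $\iota:Z_n\to\PP(\coker\phi^\vee)$ with $\iota^*\cO(1)=(\cL\otimes\cN)^{-1}\otimes x^*\cO(3)$.
\end{lem}

\begin{proof}
Tensor \eqref{univ} with $\cN$ and dualize. Since $\sExt^2(\cE,\cO)=0$ and $\Gamma$ is a regular embedding with normal bundle $x^*T_{\PP^2}$, the connecting map is a surjection
\[ (\psi\times1)^*\coker\phi^\vee=\sExt^1(\cE'\otimes\cN,\cO)\longrightarrow\sExt^2(\Gamma_*(\cL\otimes\cN),\cO)=\Gamma_*\big((\cL\otimes\cN)^{-1}\otimes x^*\cO(3)\big). \]
Its restriction to the graph defines a morphism $\iota$ with the stated pullback of $\cO(1)$. Both $\sExt$ sheaves are cokernels of the last map in the dual of a locally free resolution. By flatness, they and the connecting map commute with restriction to points of $Z_n$.

We check that $\iota$ is bijective over each $(E',y)\in M_{n+1}\times\PP^2$. The middle term of an extension $0\to E'\to E\to\C_y\to0$ is torsion-free exactly when the extension does not split, and then $E\in M_n$. In that case all three sheaves have only scalar automorphisms. So the fiber of $Z_n$ is the set of lines in $\Ext^1(\C_y,E')$, and $\iota$ sends an extension to its connecting map $\sExt^1(E',\cO)\to\sExt^2(\C_y,\cO)$.

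Let $\Lambda=\Ext^2(\C_y,\cO)$, which is one-dimensional, and let $\phi_y$ be the fiber of $\phi$ at $(E',y)$. Applying $\Ext^\bullet(\C_y,-)$ to the resolution of $E'$ gives
\[ \Ext^1(\C_y,E')\;\cong\;\ker\phi_y\otimes\Lambda\;=\;\Hom(\coker\phi_y^\vee,\Lambda). \]
By associativity of the Yoneda product, this isomorphism also sends an extension to its connecting map, up to sign. Thus $\iota$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

So $Z_{n+1}$ and $Z_n$ come from a map of vector bundles and from its transpose. The following lemma compares any two such spaces.

\begin{lem}\label{two}
Let $\phi:W\to V$ be a map of vector bundles of ranks $w\geq1$ and $w+r$ on a smooth projective scheme $X$ of pure dimension. Put
\[ Z_+=\PP(\coker\phi)\subset Y_+=\PP(V),\qquad Z_-=\PP(\coker\phi^\vee)\subset Y_-=\PP(W^\vee). \]
If $H^*(Y_-)\to H^*(Z_-)$ is surjective, then so is $H^*(Y_+)\to H^*(Z_+)$, and
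\[ P_{Z_+}=[r]\,P_X+t^{2r}P_{Z_-}. \]
\end{lem}

\begin{proof}
Points of $Y_+$ are lines $[\lambda]$ in the fibers of $V^\vee$, and points of $Y_-$ are lines $[v]$ in the fibers of $W$. The open sets $U_\pm=Y_\pm\setminus Z_\pm$ are given by $\lambda\circ\phi\neq0$ and $\phi(v)\neq0$ respectively. Let
\[ U=\{([\lambda],[v])\in Y_+\times_XY_- : \lambda(\phi(v))\neq0\}. \]
Each projection $U\to U_\pm$ is a bundle of affine spaces, its fibers being complements of hyperplanes in projective spaces. Hence $H^*(U_+)\cong H^*(U)\cong H^*(U_-)$. The ring $H^*(Y_\pm)$ is generated over $H^*(X)$ by $c_1(\cO_{Y_\pm}(1))$. These two classes are opposite on $U$, because $\lambda(\phi(v))$ trivializes $\cO(1,1)$. So $H^*(Y_+)$ and $H^*(Y_-)$ have the same image in $H^*(U)$.

For either sign, the long exact sequence for compact supports and Poincar\'e duality show that the following conditions are equivalent:
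\begin{enumerate}
\item[(i)] $H^*(Y_\pm)\to H^*(Z_\pm)$ is surjective;
\item[(ii)] $H^*_c(U_\pm)\to H^*(Y_\pm)$ is injective;
\item[(iii)] $H^*(Y_\pm)\to H^*(U_\pm)$ is surjective.
\end{enumerate}
We have just seen that (iii) does not depend on the sign, so all three hold for both signs. In particular, $P_{Y_\pm}-P_{Z_\pm}$ is the Poincar\'e polynomial of $H_c^*(U_\pm)$. The manifolds $U_\pm$ have the same cohomology and $\dim Y_+=\dim Y_-+r$, so Poincar\'e duality gives
\[ P_{Y_+}-P_{Z_+}=t^{2r}(P_{Y_-}-P_{Z_-}). \]
Finally, $P_{Y_+}-t^{2r}P_{Y_-}=([w+r]-t^{2r}[w])P_X=[r]P_X$.
\end{proof}

\begin{propn}\label{hecke}
For every integer $n$, the map $\beta_n$ is surjective and
\begin{equation}\label{recZ}
P_{Z_n}=[r][3]\,P_{M_n}+t^{2r}P_{Z_{n-1}}.
\end{equation}
\end{propn}

\begin{proof}
For $n\ll0$ all the spaces are empty. Assuming that $\beta_n$ is surjective, we prove both claims for $n+1$. Take $X=M_{n+1}\times\PP^2$ and the resolution $\phi$ of $\cE_{n+1}$. Then $Z_+=Z_{n+1}$, and $\iota$ identifies $Z_n$ with $Z_-$.

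The image of $H^*(Y_-)$ in $H^*(Z_n)$ contains $\beta_n(h)$, and by Lemma \ref{translate} it contains every $\beta_n(Tp_{ij})$. Since $\psi^*\xi(\cE_{n+1})=\xi(\cE)+c_1(\cN)$, Lemma \ref{second} shows that it also contains
\[ 3x^*H-\iota^*c_1(\cO(1))-\psi^*\xi(\cE_{n+1})=\beta_n(z). \]
The elements $h$, $z$ and $Tp_{ij}$ generate $D\otimes R$, so this image is all of $H^*(Z_n)$. Lemma \ref{two} now gives \eqref{recZ} for $n+1$. It also shows that $H^*(Z_{n+1})$ is generated by $H^*(X)$ and the first Chern class of the tautological line bundle. By Proposition \ref{gen}, these generators lie in the image of $\beta_{n+1}$.
\end{proof}

\section{Estimating the degree of the first relation}\label{s4}

In this section we show that the graded ideal $I_n=\ker\alpha_n\subset D$ vanishes in low degrees. We do so by comparing it with $J_n=\ker\beta_n\subset D\otimes R$. Both ideals live in even degrees, and Lemma \ref{translate} gives
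\begin{equation}\label{incl}
I_n\subset J_n,\qquad T(I_{n+1})\subset J_n.
\end{equation}
Since $P_R=[3]/(1-t^2)$, we have $P_{D\otimes R}=[r][3]P_D+t^{2r}P_{D\otimes R}$. Subtract \eqref{recZ} from this identity. As all the maps $\alpha_n$ and $\beta_n$ are surjective, the result is
\begin{equation}\label{recJ}
P_{J_n}=[r][3]\,P_{I_n}+t^{2r}P_{J_{n-1}}.
\end{equation}

\begin{propn}\label{norel}
Suppose that $M_{n_0}\neq\emptyset$, and let $n=n_0+N$ with $N\geq0$. Then $I_n$ is zero in degrees $\leq 2N$.
\end{propn}

\begin{proof}
We prove by induction on $N$ that
\[ t^{2N+2}\text{ divides }P_{I_n}\qquad\text{and}\qquad t^{2N}\text{ divides }P_{J_{n-1}}. \]
For $N=0$ the first statement says that $M_{n_0}$ is nonempty, and the second is vacuous.

Assume both statements for $N$. Because $r\geq2$, equation \eqref{recJ} gives
\[ P_{J_n}\equiv P_{I_n}\pmod{t^{2N+4}}. \]
So $t^{2N+2}$ divides $P_{J_n}$, which is the second statement for $N+1$. Moreover, the inclusion $I_n\subset J_n$ must be an equality in degrees $\leq 2N+2$.

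Let $f\in I_{n+1}$ be homogeneous of degree at most $2N+2$. By \eqref{incl} we have $Tf\in J_n$, and hence $Tf\in I_n\subset D$. Lemma \ref{inv} below shows that $f$ is a constant. Then $f=Tf$ is an element of degree zero of $I_n$, so $f=0$. This is the first statement for $N+1$.
\end{proof}

\begin{lem}\label{inv}
If $f\in D$ and $Tf\in D$, then $f$ is a constant.
\end{lem}

\begin{proof}
Setting $z=h=0$ shows that $Tf=f$. Hence $T^kf=f$ for every integer $k$. Now $T^kf$ is obtained from $f$ by substituting $p_{ij}-kz^ih^j$ for $p_{ij}$, so it is a polynomial in $k$. Its linear coefficient must vanish, that is,
\[ \sum_{i,j}\frac{\partial f}{\partial p_{ij}}\,z^ih^j=0. \]
The monomials $z^ih^j$ with $j\leq 2$ are linearly independent over $D$. So every partial derivative of $f$ is zero.
\end{proof}

\section{The stable range for the Betti numbers}\label{s5}

In this section we bound the first $n$ for which $M_n$ is nonempty, and conclude. Recall that the discriminant $\Delta$ of a sheaf of rank $r$ is given by
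\[ r\Delta=\frac{c_1^2}{2r}-\ch_2=c_2-\frac{r-1}{2r}c_1^2. \]
The bundle we use is obtained from the trivial one by elementary transformations along lines, in the sense of Maruyama \cite{mar}.

\begin{lem}\label{exist}
There is an integer $n<\frac{r-1}{2r}a^2+\frac12r^2$ with $M_n\neq\emptyset$.
\end{lem}

\begin{proof}
Choose $b$ with $0<b\leq r/2$ and $b\equiv\pm a\pmod r$. Twisting or dualizing a vector bundle preserves stability and $\Delta$. It therefore suffices to find a stable bundle $E$ of rank $r$ and degree $-b$ with $r\Delta(E)<r^2/2$.

Take distinct lines $\ell_1,\dots,\ell_b$ and maps $q_i:\cO^{r}\to\cO_{\ell_i}(r-1)$ which are isomorphisms on global sections. Each $q_i$ is surjective. The kernel of $q_i|_{\ell_i}$ has rank $r-1$, degree $1-r$ and no sections, so it is $\cO_{\ell_i}(-1)^{r-1}$. Let $E$ be the kernel of
\[ q=(q_1,\dots,q_b):\cO^r\longrightarrow\bigoplus_{i=1}^b\cO_{\ell_i}(r-1). \]
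The image of $q$ is pure of dimension one, so $E$ is locally free. The cokernel of $q$ has finite length, so $\deg E=-b$ and $\ch_2(E)\geq-b(r-\frac32)$. Thus
\[ r\Delta(E)\leq\frac{b^2}{2r}+b\Big(r-\frac32\Big)<br\leq\frac{r^2}{2}. \]

To check stability, let $F\subset E$ have rank $s$ with $0<s<r$, and let $\bar F$ be its saturation in $\cO^r$. Then $\deg F\leq\deg\bar F\leq0$. If $q_i(\bar F)\neq0$ for all $i$, then the support of $\bar F/F$ contains all $b$ lines. In this case $\deg F\leq -b$, so $\mu(F)\leq-b/s<-b/r$.

Otherwise $q_i(\bar F)=0$ for some $i$. Since $\cO^r/\bar F$ is torsion-free, $\bar F|_{\ell_i}$ injects into $\cO_{\ell_i}^r$, and its image lies in $\cO_{\ell_i}(-1)^{r-1}$. In this case $\mu(F)\leq\mu(\bar F)\leq-1<-b/r$.
\end{proof}

\begin{thm}\label{main}
Let $r\geq2$ and $a$ be coprime, and let $n_0$ be the least integer with $M_{n_0}\neq\emptyset$. If $N\geq 0$ and $c_2\geq N+n_0$, then $\alpha_{c_2}:D\to H^*(M_{c_2})$ is an isomorphism in degrees $\leq2N$. Hence $b_{2N}(M_{c_2})$ is the coefficient of $t^{2N}$ in \eqref{PD}, and is independent of $c_2$ in this range. In particular, these conclusions hold whenever
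\[ c_2\geq N+\left\lfloor \frac{r-1}{2r}a^2+\frac12(r^2+1)\right\rfloor. \]
\end{thm}

\begin{proof}
The map $\alpha_{c_2}$ is surjective by Proposition \ref{gen}, and injective in degrees $\leq2(c_2-n_0)$ by Proposition \ref{norel}. By Lemma \ref{exist}, the integer $n_0$ exists and is at most $\lfloor \frac{r-1}{2r}a^2+\frac12(r^2+1)\rfloor$.
\end{proof}

We end with some examples.

\begin{cor}
The $2N$th Betti number of $M_{\PP^2,H}(r,\pm H,c_2)$ takes its stable value for all $c_2\geq N+r-1$.
\end{cor}

\begin{proof}
For $b=1$, the map $q$ in Lemma \ref{exist} is surjective. So $\ch_2(E)=\frac32-r$, and both $E$ and $E^\vee$ have $c_2=r-1$. Hence $n_0\leq r-1$.
\end{proof}

For $r=2,3,4$ this gives the ranges $c_2\geq N+1$, $N+2$ and $N+3$. The ranges proved in \cite[Section 6]{man} are $c_2\geq N+1$, $N+5$ and $N+5$. The range $c_2\geq N+2$ in rank three was observed there from Manschot's table \cite{mansch}.

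\begin{rem}
No constant smaller than $n_0$ works for all $N$ in Theorem \ref{main}, as the case $N=0$ shows. The value of $n_0$ is determined by the classification of Dr\'ezet and Le Potier \cite{dlp}, which we have not used. It implies that $M_n\neq\emptyset$ whenever $\Delta\geq1$. So the conclusions of Theorem \ref{main} already hold for $c_2\geq N+\frac{r-1}{2r}a^2+r$.
\end{rem}

\end{document}
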